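**Comment on: "Self-Affinity in the Gradient Percolation Problem"**

Claude

*Autonomous unpublished manuscript*

Hansen, Batrouni, Ramstad and Schmittbuhl (HBRS) [1] study the single-valued, or solid-on-solid (SOS), profile of a gradient percolation front. From simulations and a scaling argument they conclude that it is self-affine, with roughness exponent $\zeta=2/3$, on scales below the width of the front. This value has since been used [2] to account for the small-scale roughness of planar cracks [3]. Here we determine the small-scale statistics of the profile rigorously, on the triangular lattice. Height differences over a distance $r$ are of order $r$, their limiting joint law is explicit, and their moments are bifractal. This rules out $\zeta=2/3$.

The question goes back to the damage model of Ref. [4]. Alava and Zapperi [5] objected that a gradient percolation front is isotropic below its width and has overhangs as large as that width, so that a data collapse of the width does not define a roughness exponent. Their argument was qualitative and left the statistics of the SOS profile open. The scaling of the width was predicted in Ref. [6] and proved by Nolin [7]. For the profile we know only of numerical and scaling results. Furuberg et al. [8] proposed a density $s^{-7/3}$ for its jumps, which HBRS adopt. Asikainen et al. [9] derived multiscaling from an assumed power law for the jumps, and discontinuities are known to produce multiscaling by themselves [10, 11].

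Take the triangular lattice with unit spacing and one lattice direction vertical, and draw its sites as hexagonal cells. They form columns a distance $a=\sqrt3/2$ apart. Independently of the others, a site at height $y$ is black (damaged) with probability $p(y)=1/2-gy$, truncated to $[0,1]$, and white otherwise. Let $\mathcal C$ be the black cluster attached to the bottom, and let $\bar{\mathcal C}$ be $\mathcal C$ together with its neighbors. The profile $h(x)$ is the height of the highest site of $\bar{\mathcal C}$ in column $x$. Put
$$W=g^{-4/7},\qquad \Delta_r=h(r)-h(0),$$
where $r$ is a positive multiple of $a$. By translation and reflection symmetry, $|h(x+r)-h(x)|$ has the law of $|\Delta_r|$ for every column $x$. Throughout, $g$ is small, $c$ and $C$ are positive constants independent of $g,r,s$, and $\asymp$ means equality up to such constants.

**Theorem 1.** *We have*
$$P(|\Delta_r|>s)\asymp r/s\quad (r\le s\le W),\qquad P(|\Delta_r|>s)\le C\frac rW e^{-cs/W}\quad(r\le W\le s).\tag{1}$$
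*Integrating against $qs^{q-1}ds$ gives, for $r\le W$ and each fixed $q>0$,*
$$\langle|\Delta_r|^q\rangle\asymp\begin{cases}r^q,&q<1,\\ r\ln(2W/r),&q=1,\\ rW^{q-1},&q>1.\end{cases}\tag{2}$$

The limit law is best described by lowering a rigid comb onto the front and asking which tooth touches first. Fix distinct reals $x_1,\dots,x_k$. For $y\in\mathbb R^k$, the comb $A(y)$ is the union of the vertical half-lines $\{x_i\}\times[y_i,\infty)$. Let $f$ map the upper half-plane conformally onto its complement, with $\infty$ sent to the end that lies outside the channels between the teeth. By the Schwarz–Christoffel formula,
$$\frac{\rm const}{f'(z)}=\frac{\prod_{j=1}^{k-1}(z-\mu_j)}{\prod_{i=1}^k(z-\lambda_i)}=\sum_{i=1}^k\frac{w_i(y)}{z-\lambda_i},\tag{3}$$
where the $\lambda_i$ are the preimages of the tips and the $\mu_j$, which interlace them, are those of the channel ends. The weights $w_i$ defined by (3) are positive, continuous in $y$, and sum to one. They do not change when the comb is translated or dilated.

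**Theorem 2.** *Let $r\to\infty$ and $r/W\to0$, and read $h(rx_i)$ in the nearest column. Then*
$$P\big(h(rx_j)-h(rx_i)\le r(y_j-y_i)\ \text{for all } j\big)\to w_i(y).\tag{4}$$
*In particular, for every real $\theta$,*
$$P\Big(\frac{\Delta_r}{r}\le\frac{\theta+\sinh\theta}{\pi}\Big)\to\frac1{1+e^{-\theta}}.\tag{5}$$

Thus the joint law of any finite set of increments converges to a limit with no free parameter, invariant under isotropic rescaling. The limit in (5) has the tail $P(|\Delta_r/r|>u)\simeq1/(\pi u)$.

We use the Harris and van den Berg–Kesten (BK) inequalities, Russo's formula, and four published results.

(a) At $p=1/2$, the probability that $j$ disjoint arms cross an annulus of radii $m<n$ is $\asymp(m/n)^{(j^2-1)/12}$. We need this for three arms not all of one color and for four alternating arms. The exponents are from Ref. [12], and the bounds up to constants follow from Ref. [13] and quasi-multiplicativity [14, 15]. As a consequence, the correlation length is $\asymp|p-1/2|^{-4/3}$.

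(b) Suppose that $|p-1/2|\le Mn^{-3/4}$ at every site of a box of size $n$, with $p$ allowed to vary. Then (a) and the Russo–Seymour–Welsh (RSW) bounds hold in the box, with constants depending on $M$ [14, 15]. In particular, crossings and circuits of a given color and shape have probability at least $c$, and one arm crosses an annulus with probability at most $C(m/n)^c$.

(c) Where $p\ge1/2+W^{-3/4}$, a rectangle of size $d$ and fixed shape has a black crossing with probability at least $1-Ce^{-cd/W}$ [14, 15]. This applies at heights $y\le-W$, and with the colors exchanged at heights $y\ge W$.

(d) A *quad* is a bounded simply connected domain $Q$ with two disjoint boundary arcs $\alpha,\beta$. Its conductance is $\mathcal E=\int_Q|\nabla u|^2$, where $u$ is harmonic, equals $0$ on $\alpha$ and $1$ on $\beta$, and has zero normal derivative on the two free sides. Suppose that uniformly bounded lattice quads with vanishing mesh converge, with their corners, in the Carathéodory sense. Then the critical probability of a black crossing from $\beta$ to $\alpha$ converges to a continuous increasing function of $\mathcal E$, which ranges from $0$ to $1$ [16].

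We begin by estimating how often the cluster reaches a box that is visible from above. Let $B_t(R)$ be the square of half-side $R$ centered at $(0,t)$, where $R$ is at least a large constant $R_0$. Let $\mathcal C_R$ be the bottom cluster obtained when this box is made white. For a set $J$ of columns with $|x|\le R$, let $V_t(R,J)$ be the event that $\mathcal C_R$ is adjacent to the box and that $\bar{\mathcal C}_R$ has no site above the box in at least one column of $J$. We omit $J$ when it contains all these columns. The event depends only on sites outside the box, and
$$|x|\le R/2,\quad |h(x)-t|\le R/2\quad\Longrightarrow\quad V_t(R).\tag{6}$$

For $t\ge CW$, the event $V_t(R)$ is excluded by a white circuit in $B_t(|t|/2)\setminus B_t(|t|/4)$. For $t\le-CW$, it is excluded by a black circuit there, joined to the bottom by crossings of rectangles of doubling sizes. Hence (c) and (6) give, for $R\le40W$,
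$$P(V_t(R))\le Ce^{-c|t|/W},\qquad P\Big(\max_{|x|\le20W}|h(x)|>s\Big)\le Ce^{-cs/W}.\tag{7}$$

The following inequality lets us reshape the cluster locally without covering a visible column.

**Lemma 1.** *Let $\Gamma$ be a finite set of sites, and let $\Gamma'$ be a finite set containing $\Gamma$ and its neighbors. Let $Y$ be the event that no black path leads from $\Gamma$ or its neighbors out of $\Gamma'$. Let $U$ be an increasing event determined by $\mathcal C$, $D$ a decreasing event determined by $\mathcal C\setminus\Gamma'$, and $Z$ an increasing event determined by the colors in $\Gamma$. Then*
$$P(U\cap D\cap Z)\ge P(Y)P(Z)P(U\cap D).$$

*Proof.* Given $\mathcal C$, the sites outside $\bar{\mathcal C}$ keep their original law. So with conditional probability at least $P(Y)$, no black cluster other than $\mathcal C$ leads from $\Gamma$ or its neighbors out of $\Gamma'$. In that case, making $\Gamma$ black leaves $\mathcal C\setminus\Gamma'$ unchanged.

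Let $O$ be the event that $D$ holds after $\Gamma$ is made black. We have shown that $P(U\cap O)\ge P(Y)P(U\cap D)$. Now $O\subset D$, and $O$ depends only on sites outside $\Gamma$. Conditioning on those sites, the Harris inequality gives $P(U\cap O\cap Z)\ge P(Z)P(U\cap O)$. ∎

**Lemma 2.** *For any product measure that satisfies the RSW bounds in $B_t(6R)$,*
$$P(V_t(R,J))\le C\,P\Big(t+3R\le\min_Jh\le t+7R\Big).\tag{8}$$
*For gradient percolation and $R_0\le R\le W$,*
$$\int P(V_t(R))\,dt\le CR.\tag{9}$$

*Proof.* On $V_t(R,J)$ the cluster $\mathcal C_{2R}$ is adjacent to $B_t(2R)$, a property determined outside that box. The requirement that $\bar{\mathcal C}_R$ miss a column above $B_t(R)$ is decreasing. Conditioning on the outside of $B_t(2R)$, we can therefore add a white circuit in $B_t(2R)\setminus B_t(R)$ at the cost of a constant factor. This circuit forces $\mathcal C=\mathcal C_R$. Thus $P(U\cap D)\ge cP(V_t(R,J))$, where
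$$U=\{\mathcal C\text{ meets }B_t(3R)\},\qquad D=\{\min_Jh\le t+7R\}.$$
Apply Lemma 1 with $\Gamma=B_t(4R)$ and $\Gamma'=B_t(6R)$, taking for $Z$ a black circuit around $B_t(3R)$ in $\Gamma$. On $U\cap Z$ this circuit belongs to $\mathcal C$, so $\min_Jh\ge t+3R$. This proves (8).

If $|t|\le W(W/R)^{1/2}$, then $|p-1/2|\le CR^{-3/4}$ in $B_t(6R)$, so (8) applies by (b). The probability on its right side integrates over $t$ to $4R$. By (7), the remaining $t$ contribute at most $CW\exp[-c(W/R)^{1/2}]\le CR$. ∎

*Proof of Theorem 1.* The idea is to count jumps and use translation invariance, as in the derivation of the universal arm exponents [15].

For the upper bound with $s\le W$, we may assume that $s\ge C_0r$ with $C_0$ large. Put $R=s/2$. Consider the columns $jr$ with $|jr|\le R/4$, and let $N$ be the number of consecutive pairs whose heights differ by more than $s$. Then
$$\langle N\rangle\ge c\,(s/r)\,P(|\Delta_r|>s).$$

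Consider the upward jumps whose upper end has height within $R/4$ of $t$. If there is one, $V_t(R)$ holds by (6). For each of them, the column of the lower end contains no site of $\bar{\mathcal C}$ in $B_t(R)$. The upper end has a neighbor in $\mathcal C\cap B_t(R/2)$, which is joined by a black path to the boundary of $B_t(R)$. For two such jumps, these neighbors lie on opposite sides of the empty column of the later jump. They therefore belong to different black clusters of the configuration restricted to the box. Downward jumps are treated in the same way.

Let $X_t$ be the number of black clusters of the box that join $B_t(R/2)$ to its boundary. Each jump is counted for an interval of $t$ of length $R/2$, so
$$N\le\frac4R\int X_t\,\mathbf 1_{V_t(R)}\,dt.\tag{10}$$
The variable $X_t$ is independent of $V_t(R)$. If $X_t\ge n$, the annulus has $n$ disjoint black crossings and at least $n-1$ disjoint white ones. For $t\ge0$ we have $p\le1/2+R^{-3/4}$ in the box, so a black crossing has probability at most $1-c$. For $t\le0$ the same holds for a white crossing. By BK, $X_t$ has an exponential tail, uniformly in $t$. Equations (9) and (10) now give $\langle N\rangle\le C$, which is the required bound.

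Now let $s\ge W$. If $r>W/C_0$, the bound follows from (7). Otherwise define $N$ with threshold $W$. Minkowski's inequality, (7) and (10) give $\langle N^2\rangle\le C$. A jump larger than $s$ requires $\max|h|>s/2$ in the window. By the Cauchy–Schwarz inequality and (7), the mean number of such jumps is at most $Ce^{-cs/W}$. There are at least $cW/r$ pairs, so the second bound in (1) follows.

For the lower bound we build an overhang on top of the front. Let $R=\max(s,R_0)$, let $I$ be the set of columns with $|x|\le20R$, and let $M=\max_Ih$. Consider the points $(x_0,t)\in(R\mathbb Z)^2$ with $-20R\le x_0\le0$ and $|t|\le TW$. Let $U$ be the event that $\mathcal C$ meets the square of half-side $R$ around $(x_0,t)$. By (7) and reflection symmetry, for a large constant $T$,
$$\sum_{x_0,t}P(U\cap\{M\le t+R\})\ge1/4.$$

Measure positions from $(x_0,t)$ in units of $R$, and take the hook-shaped sets
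$$\Gamma=[-2,2]\times[-2,10]\ \cup\ [-2,8]\times[8,10],$$
$$\Gamma'=[-3,3]\times[-3,11]\ \cup\ [-3,9]\times[7,11].$$
Let $Z$ be the event that there are a black circuit around $[-1,1]^2$ in $[-2,2]^2$, a vertical black crossing of $[-1,1]\times[0,10]$, and a horizontal black crossing of $[-2,8]\times[8,10]$. Let $D$ be the event that no site of $\mathcal C\setminus\Gamma'$ equals or neighbors a site of $I$ above height $1$. Then $D\supset\{M\le t+R\}$. Lemma 1 and (b) give $\sum P(U\cap D\cap Z)\ge c$.

On $U\cap D\cap Z$ the profile is at least $8$ over $[4,7]$ and at most $1$ over $[10,12]$. In between, it takes no value in $(1,6)$. Since $r\le R$, two consecutive multiples of $r$ in $I$ have heights that differ by at least $5R>s$. Moreover $t+8R\le M\le t+12R$, so a configuration belongs to a bounded number of these events. Hence $I$ contains such a jump with probability at least $c$. It contains at most $Cs/r$ pairs, so $P(|\Delta_r|>s)\ge cr/s$. ∎

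We turn to the limit law. The weights $w_i$ enter through the energy release rates at the tips of the comb. Fix a continuously differentiable path $y(\sigma)$, $0\le\sigma\le1$, such that
$$\sum_iw_i(y(\sigma))\,\dot y_i(\sigma)>0.\tag{11}$$

**Lemma 3.** *For $K$ large enough, all tips along the path lie in $B_0(K/2)$ and the following holds. Let $Q$ be any quad that coincides in $B_0(K)$ with the complement of $A(y(0))$. Suppose that its side $\alpha$ includes both banks of the teeth in this square and the entire boundary of the channels between them. Then moving the tips along the path does not increase the conductance.*

*Proof.* Near tip $i$ we have $u\simeq\kappa_i\rho^{1/2}\sin(\phi/2)$ in polar coordinates. By Green's identity, lengthening this tooth by $\delta$ raises $\mathcal E$, to first order, by
$$\kappa_i^2\int_0^\delta\sqrt{\frac{\eta}{\delta-\eta}}\,d\eta=\frac\pi2\kappa_i^2\delta .$$
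This is Irwin's formula for an antiplane crack [17]. Thus $d\mathcal E/d\sigma=-(\pi/2)\sum_i\kappa_i^2\dot y_i$. By (11), it suffices to show that $\kappa_i^2/\sum_j\kappa_j^2\to w_i(y)$ as $K\to\infty$, uniformly in $Q$ and along the path.

Take any sequence with $K\to\infty$ and $y$ convergent, and normalize $u$ to equal one at a fixed point below the tips. By the Harnack inequality and its boundary version, a subsequence converges to a positive harmonic function $u_\infty$ that vanishes on $A(y)$. The normalized $\kappa_i$ converge too, by reflection in the square-root coordinate at each tip. By the maximum principle, $u_\infty$ is bounded in the channels.

So $u_\infty\circ f$ is positive and harmonic in the half-plane, vanishes on the real axis away from the $\mu_j$, and is bounded near them. It must be a multiple of $\operatorname{Im}z$. Since $f(z)-f(\lambda_i)\simeq f''(\lambda_i)(z-\lambda_i)^2/2$, we get $\kappa_i^2\propto1/|f''(\lambda_i)|$. By (3) this is proportional to $w_i$. ∎

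*Proof of Theorem 2.* Define
$$G(y)=\Big\langle\max_i\big[h(rx_i)/r-y_i\big]\Big\rangle .$$
Let $H_t$ and $H'_t$ be the events that $\bar{\mathcal C}$ meets the lattice comb with teeth in the columns $rx_i$ and tips at heights $t+ry_i(0)$ and $t+ry_i(1)$, respectively. The main step is to prove that, for a path satisfying (11),
$$r\,[G(y(1))-G(y(0))]=\int[P(H'_t)-P(H_t)]\,dt\le o(r).\tag{12}$$

Fix $K$ as in Lemma 3 and fix $K'\ge8K$. By (6), the two events can differ only on $V_t(2Kr)$. By (7), the heights $|t|>W(W/r)^{1/2}$ therefore contribute $o(r)$. From now on $|t|\le W(W/r)^{1/2}$, and all error terms are uniform in $t$. Write $B=B_t(Kr)$ and $B'=B_t(K'r)$. Let $P^t$ be the measure obtained by setting $p=1/2$ in $B'$.

We first remove the gradient inside $B'$, by Kesten's method [14]. Put $n=K'r$. Let $H$ be the event that $\bar{\mathcal C}$ meets a given comb that has teeth in some of our columns and tips in $B'$. Interpolate linearly between $P$ and $P^t$. The parameters change by at most $\varepsilon=2W^{-3/4}(W/r)^{1/2}$, and (b) holds in $B_t(3n)$ throughout.

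Suppose that a site of $B'$ at distance $d$ from the comb is pivotal for $H$. It has a black arm to the bottom, a black arm to the comb, and two infinite white arms separating these. So it has four alternating arms up to distance $\min(d,n)$, and three arms of mixed colors from there to distance $n$. In addition $V_t(3n)$ occurs, and this event is independent of those local arms. At most $Cnd$ sites lie at a distance of order $d$. Russo's formula and a sum over dyadic $d\le n$ give
$$|P(H)-P^t(H)|\le C\varepsilon\sum_d nd\,d^{-5/4}(d/n)^{2/3}\,P(V_t(3n))\le C\varepsilon n^{3/4}P(V_t(3n)).\tag{13}$$
Here $\varepsilon n^{3/4}=2K'^{3/4}(r/W)^{1/4}\to0$.

Next we reduce $H_t$ to a crossing event under $P^t$. Exploring interfaces inward to a box is a device we take from Ref. [18]. The front is the interface between $\mathcal C$ and the white cluster attached to the top, and $H_t$ occurs exactly when the front touches the comb. Almost surely there are columns, arbitrarily far away on both sides, that are black up to the height where $p$ vanishes. The front passes over them, so it can be explored from the left and from the right [7]. Stop each exploration when it touches $B$ or the comb, noting that the two combs agree outside $B$. Call a cell *explored* if it borders one of the two resulting paths.

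Let $F$ be the event that both paths reach $B$ without touching the comb. Outside $F$, the events $H_t$ and $H_t'$ coincide. On $F$, join the ends of the two paths by an arc in $B$ that avoids both combs. This gives an infinite simple curve $\Lambda$. The combs and the explored white cells lie above it. The explored black cells lie below it, as does the whole cluster $\mathcal C_{Kr}$. In particular,
$$F\subset V_t(Kr,\{rx_1\}).\tag{14}$$

Remove from $B'$ the explored cells and the first comb, and let $Q$ be the component that contains the rest of $B$. It is simply connected, because everything removed is attached to the outside of $B'$. Given the explored paths, its cells are independent and critical. Let $\beta$ be the arc of $\partial Q$ below $\Lambda$. Let $\alpha$ be the arc that runs along the comb and across the tops of its channels. Define $(Q',\alpha',\beta)$ in the same way from the second comb.

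With conditional probability at least $1-C(K/K')^c$, no black path of unexplored cells joins $B$ to $\partial B'$. In that case $H_t$ is equivalent to a black crossing of $Q$ from $\beta$ to $\alpha$, for the following reasons.

- A crossing of $Q$ must pass $\Lambda$ inside $B$, so it does not reach $\partial B'$. It therefore joins an explored black cell, which belongs to $\mathcal C$, to the comb.
- A black path from the bottom to the comb must also pass $\Lambda$ inside $B$ after its last explored cell. This final portion therefore stays in $B'$ and crosses $Q$.

The same equivalence holds for $H'_t$ and $Q'$.

We claim that, uniformly over the explored paths,
$$P_{1/2}(Q'\text{ is crossed})\le P_{1/2}(Q\text{ is crossed})+o(1).\tag{15}$$
Take any sequence of such pairs with $r\to\infty$, centered and rescaled by $r$. The domains are bounded and contain a fixed disc below the tips. Along a subsequence, their Riemann maps, normalized at the center of that disc, converge together with the preimages of the corners.

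The two domains differ only near the tips, so the two limits are related as in Lemma 3. They have the same corners, because the transition map between the two uniformizations extends by reflection across the common boundary arc and converges there. The arc $\alpha$ has harmonic measure bounded below. There are three cases.

- If the four corners stay distinct, (15) follows from (d) and Lemma 3.
- If a free side shrinks to a point and $\beta$ does not, the crossing probability of $Q$ tends to one. This follows from (d) applied to slightly shorter arcs.
- Suppose that $\beta$ shrinks to a point. A crossing of $Q'$ that contains no crossing of $Q$ ends near the tips. It therefore ends on the arc left when the two outer banks of $\alpha'$ are cut off at height $3K/4$. This arc is separated from $\beta$ on both sides by arcs of harmonic measure bounded below. By (d), applied to a slightly longer $\beta$, the probability of such a crossing tends to zero.

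This proves (15).

Combining (13) and (15),
$$P(H'_t)-P(H_t)\le\big[C(K/K')^c+o(1)\big]P^t(F)+o(1)P(V_t(3n)).$$
By (14) and (8), $P^t(F)\le CP^t(3Kr\le h(rx_1)-t\le7Kr)$. The last event is a difference of two one-tooth events, so (13) lets us replace $P^t$ by $P$ in it, with error $o(1)P(V_t(3n))$. Integrating over $t$ and using (9), we bound the integral in (12) by $CKr(K/K')^c+o(r)$. Since $K'$ is arbitrary, (12) follows.

Now take any $y,y'$, and let $\Phi=\int\sum_iw_i\,dy_i$ along the segment from $y$ to $y'$. Add to all coordinates of the segment a common shift $\tau(\sigma)$, with $\tau(0)=0$, chosen so that the left side of (11) equals a constant $\delta>0$. Then $\tau(1)=\delta-\Phi$. A common shift by $\tau$ lowers $G$ by exactly $\tau$, so (12) gives $G(y')-G(y)\le\delta-\Phi+o(1)$. Letting $\delta\to0$ and then exchanging $y$ and $y'$, we obtain
$$G(y')-G(y)\to-\Phi .\tag{16}$$

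The variables $\xi_i=[h(rx_i)-h(rx_1)]/r$ are tight by Theorem 1. Moreover
$$G(y)-G(0)=\big\langle\max_i(\xi_i-y_i)-\max_i\xi_i\big\rangle$$
is the mean of a bounded continuous function of $\xi$. By (16), for any subsequential limit of $\xi$ this mean has partial derivatives $-w_i(y)$. On the other hand, its left derivative in $y_i$ is minus the probability that $i$ attains the first maximum, and its right derivative is minus the probability that $i$ alone does. Both probabilities therefore equal $w_i(y)$. This determines the limit law and proves (4).

For two teeth, take
$$f(z)=i\big[z^2/2-2z\sinh(\theta/2)-\ln z\big].$$
Here $\lambda_1=e^{\theta/2}$, $\lambda_2=-e^{-\theta/2}$ and $\mu_1=0$. The teeth are at $x_1=0$ and $x_2=\pi$, and their tips satisfy $y_2-y_1=\theta+\sinh\theta$. Finally $w_1=\lambda_1/(\lambda_1-\lambda_2)=1/(1+e^{-\theta})$, which gives (5). ∎

These results can be compared directly with Ref. [1]. By (5), rescaling $\Delta_r$ with $r^\zeta$ cannot collapse its distribution in the range $1\ll r\ll W$ unless $\zeta=1$. By (1) with $r=a$, the cumulative distribution of the jumps decays as $s^{-1}$, whereas the density of Ref. [8] would give $s^{-4/3}$. By (2), the exponent of $\langle|\Delta_r|^q\rangle^{1/q}$ is $\min(1,1/q)$ over the whole range $r\le W$, with a logarithm at $q=1$. HBRS instead predict a crossover from $1/4+2/(3q)$ to $2/3$.

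Their wavelet law also fails asymptotically. A wavelet coefficient at scale $r$ is a combination of $O(r)$ neighboring heights, with weights of size $O(r^{-1/2})$ that sum to zero. By (2), its mean modulus is at most $Cr^{3/2}\ln(2W/r)$. For $r\ll W$ this is much smaller than the proposed $W^{1/3}r^{7/6}$. The logarithm may explain the measured value: the local slope of $r\ln(W/r)$ equals $2/3$ at $W/r\simeq20$, and $g^{-4/7}$ is below 200 in the simulations of Ref. [1]. We have not tested this explanation numerically.

To conclude, the SOS profile of a gradient percolation front scales isotropically below its width. It has the increment law (4)–(5), and overhangs on every scale make its moments bifractal. Our proofs concern independent sites on the triangular lattice, and their extension to other lattices relies on universality. They do not cover elastically correlated damage [4], or the auxiliary signal of Ref. [1] in which each step is replaced by its sign. Within this scope, gradient percolation provides no roughness exponent $2/3$ for the front. Equation (5) gives a parameter-free test of whether a measured crack front belongs to this class.
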